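\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\ee}{\mathfrak e}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\title{Intersection lengths of a random geodesic with a lamination:\\
sharp uniform discrepancy and universal local statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bridgeman and Dumas proved that a maximal geodesic lamination of a closed
hyperbolic surface cuts almost every geodesic into arcs whose lengths have
asymptotic density $6x/(\pi^2\sinh^2x)$. We find the exact order of the
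error. Our bound holds for almost every geodesic, simultaneously for all
maximal laminations and all length scales. The law remains valid in every
window whose expected number of lengths is much larger than $\log^2t$, where
$t$ is the length of the geodesic segment. We also show that the microscopic
statistics are independent of the surface and the lamination: the lengths are
locally Poisson, their gaps are exponentially distributed, and the longest arc
obeys an explicit Gumbel law.
\end{abstract}

\section{Introduction}

Let $S=\Gamma\backslash\HH$ be a closed connected oriented hyperbolic surface
with Euler characteristic $\chi$. Let $g_t$ be the geodesic flow on $X=T^1S$.
We give $X$ the Sasaki metric and the Liouville probability measure $\PP$, and
we write $\gamma_v$ for the geodesic with initial vector $v$.

Let $\lambda$ be a maximal geodesic lamination, so that $S\setminus\lambda$
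consists of $2|\chi|$ ideal triangles. A \emph{chord} is a bounded component of
$\gamma_v^{-1}(S\setminus\lambda)$. It \emph{starts} at its left endpoint. For
$I\subset(0,\infty)$ put
\[
N_t(\lambda,I)=\#\{\text{chords starting in $[0,t)$ with length in $I$}\},
\qquad M(I)=\frac6{\pi^2}\int_I\frac{x\,dx}{\sinh^2x}.
\]
The count $N_t$ is a function of $v$, and we often omit $\lambda$ from the
notation. The measure $M$ has infinite mass near $0$, and
\begin{equation}\label{tail}
M([a,\infty))=\frac6{\pi^2}\bigl(a\coth a-\log(2\sinh a)\bigr).
\end{equation}

\subsection*{Previous results}

The main theorem of Bridgeman and Dumas \cite{BD} is equivalent to the following
statement: for each fixed $\lambda$ and almost every $v$, one has
$N_t(\lambda,I)/t\to M(I)$ for all compact intervals $I\subset(0,\infty)$.
Bridgeman \cite{Br} computed the limiting measure for other laminations in terms
of the orthospectrum. Bridgeman--Kahn \cite{BK} and Bridgeman--Tan \cite{BT}
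treated the total mass and the moments of the analogous measure for manifolds
with geodesic boundary. Recently Battista and Souto \cite{BaS} studied the
limiting frequencies of patterns of successive crossings with a multicurve.
These results all concern the first-order limit. To my knowledge, no error term
and no finer statistics were known in the Bridgeman--Dumas theorem.

There are general limit theorems for the geodesic flow, including invariance
principles for a fixed H\"older observable \cite{DP} and criteria for Poisson
limits \cite{DFL,BG}. They do not directly apply to the questions below. The
chord counts are discontinuous and form a noncompact family. The Poisson
criteria require the absence of short returns, which has to be proved for the
targets at hand.

\subsection*{New results}

Let $\mathcal P$ be the set of all pairs $(\lambda,I)$, where $\lambda$ is a
maximal lamination and $I\subset(0,\infty)$ is an interval with $M(I)\le1$. The
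interval may be unbounded, or arbitrarily close to $0$.

\begin{thm}[Sharp uniform law]\label{A}
There are constants $\sigma_S,C\in(0,\infty)$, depending only on $S$, such that
the following hold for almost every $v$.
\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{t\to\infty}\ \sup_{(\lambda,I)\in\mathcal P}
\frac{|N_t(\lambda,I)-tM(I)|}{\sqrt{2t\log\log t}}=\sigma_S$.
\item[(ii)] For all $t\ge t_0(v)$ and all $(\lambda,I)\in\mathcal P$,
\[
|N_t(\lambda,I)-tM(I)|\le C\bigl(\sqrt{tM(I)}\,\log t+\log^2t\bigr).
\]
\end{enumerate}
\end{thm}

Thus the exceptional null set does not depend on $\lambda$, and both $\lambda$
and $I$ may be chosen after $v$ and $t$. Intervals with $1<M(I)<\infty$ are
handled by subdivision. In particular $N_t(\lambda,I)\sim tM(I)$, uniformly, as
soon as $tM(I)/\log^2t\to\infty$. Since the counts are integers, this range is
optimal up to the logarithmic factor.

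The order of the error in (i) cannot be improved even for a single pair.

\begin{thm}[Gaussian fluctuations]\label{B}
Fix $\lambda$ and an interval $I$ with $0<M(I)<\infty$. Then
$\sigma(\lambda,I)^2=\lim_{t\to\infty}\Var N_t(\lambda,I)/t$ exists and is
positive. The process $N_t$ can be coupled with a standard Brownian motion $W$
so that, for any given $\eta>0$,
\[
N_t(\lambda,I)=tM(I)+\sigma(\lambda,I)W_t+o(t^{1/4+\eta})
\quad\text{almost surely}.
\]
Moreover $\sigma_S=\sup_{\mathcal P}\sigma(\lambda,I)$, where we set
$\sigma(\lambda,I)=0$ if $M(I)=0$.
\end{thm}

Bridgeman and Dumas observed that $M$ depends on neither $S$ nor $\lambda$. The
same turns out to be true at the microscopic scale $M(I)\asymp1/t$.

\begin{thm}[Poisson law]\label{C}
Fix $\varepsilon>0$ and $D\ge1$. For each $t$ let $\lambda_t$ be any maximal
lamination, and let $I_{t,1},\dots,I_{t,D}\subset[\varepsilon,\infty)$ be
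disjoint intervals with $tM(I_{t,k})\to\mu_k<\infty$. Then the variables
$N_t(\lambda_t,I_{t,k})$ converge jointly in law to independent Poisson
variables with means $\mu_k$.
\end{thm}

The lower bound $\varepsilon$ cannot be dropped for any lamination; see the end
of Section~\ref{s:br}.

\begin{thm}[Longest chords and gaps]\label{D}
Fix a maximal lamination $\lambda$.
\begin{enumerate}
\item[(i)] Let $L^{(k)}_t$ be the $k$th largest length of a chord starting in
$[0,t)$. For every $y\in\R$,
\[
\PP\Bigl(2L^{(k)}_t\le\log t+\log\log t+\log\frac6{\pi^2}+y\Bigr)
\longrightarrow e^{-e^{-y}}\sum_{j=0}^{k-1}\frac{e^{-jy}}{j!}.
\]
\item[(ii)] Fix a nondegenerate compact interval $J\subset(0,\infty)$. Let
$L_1\le\dots\le L_N$ be the lengths in $J$ of the chords starting in $[0,t)$.
For almost every $v$ and every $y>0$,
\[
\frac1N\#\{i<N:\ tM([L_i,L_{i+1}])>y\}\longrightarrow e^{-y}.
\]
\end{enumerate}
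\end{thm}

The proofs rest on two geometric estimates. Proposition~\ref{brackets}
renormalizes the spikes of the ideal triangles, and shows that the counts for
all laminations and all scales together form a family of polynomial complexity.
Proposition~\ref{nocluster} shows that chords with rare lengths do not cluster
in time. The probabilistic methods are classical: blocking, chaining in the
style of Philipp \cite{Ph}, and an invariance principle of Gou\"ezel \cite{Go}.

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on
$S$ and may change from line to line. We write $\|\varphi\|$ for the sum of the
supremum norm and the Lipschitz constant of $\varphi$, and
$S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ g_j$.

\section{Coordinates for chords}\label{s:co}

Let $\gamma$ be a unit speed geodesic from $u$ to $w$ in the upper half-plane.
The \emph{time} of an ideal point $\zeta\ne u,w$ is the parameter of its
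orthogonal projection to $\gamma$. Up to an additive constant it equals
$\log|(\zeta-u)/(\zeta-w)|$. In the model $\gamma(\tau)=ie^\tau$ the points
$\pm e^q$ have time $q$, and one reads off the following facts.
\begin{enumerate}
\item[(a)] A geodesic whose endpoints lie to the left and right of $\gamma$,
with times $\tau-z$ and $\tau+z$, crosses $\gamma$ at time $\tau$. The sine of
the crossing angle is $1/\cosh z$. If two such geodesics do not cross each
other, their left and right endpoints occur in the same order, so
$|z-z'|\le|\tau-\tau'|$.
\item[(b)] A geodesic $\ee$ whose endpoints lie on one side of $\gamma$, with
times $m\pm L$, is closest to $\gamma$ at $\gamma(m)$. Their distance $d$
satisfies $\cosh d=\coth L$ and $\sinh d=1/\sinh L$. More generally,
$\sinh\dist(\gamma(\tau),\ee)=\cosh(\tau-m)/\sinh L$.
\end{enumerate}
Suppose $\gamma$ cuts a chord from an ideal triangle $T$, and let $\ee$ be the
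side it does not cross. Write $m\pm L$ for the times of the endpoints of $\ee$,
and $m+p$ for the time of the third vertex. By (a), the chord is
\begin{equation}\label{chord}
\bigl(m+\tfrac12(p-L),\ m+\tfrac12(p+L)\bigr),
\end{equation}
so its length is $L$. We call $(m,L,p)$ the \emph{data} of the chord.

A \emph{flag} is a component of $S\setminus\lambda$ together with an entry side
and a different exit side. There are $12|\chi|$ flags. We lift each flag to
$\HH$ and move it to $T=(0,1,\infty)$ by an isometry, possibly reversing
orientation. We use two such normalizations. Recall that the volume form of
$T^1\HH$ is $2\,du\,dw\,d\tau/(u-w)^2$, and that $X$ has volume $4\pi^2|\chi|$.

\paragraph{Coordinates along the uncrossed side.}
Let the entry side be $(0,1)$ and the exit side $(1,\infty)$, so that
$\ee=(0,\infty)$. The geodesics that cut a chord of length $L$ are those with
\[
u=e^{\xi-L},\qquad w=e^{\xi+L},\qquad|\xi|<L.
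\]
Computing the time of the vertex $1$ gives
\begin{equation}\label{p}
e^p=\frac{\sinh((L-\xi)/2)}{\sinh((L+\xi)/2)}.
\end{equation}
The volume form is $d\xi\,dL\,d\tau/\sinh^2L$. Let $Q$ be a measurable property
of a chord and its geodesic that is invariant under shifts of time. The expected
number of chords that have property $Q$ and start in $[0,t)$ is then
\begin{equation}\label{intensity}
\frac t{4\pi^2|\chi|}\sum_{\text{flags}}\iint_Q\frac{d\xi\,dL}{\sinh^2L}.
\end{equation}
In particular $\E N_t(\lambda,I)=tM(I)$, which recovers the computation in
\cite{BD}.

\paragraph{Coordinates along the entry side.}
Now let the entry side be $(0,\infty)$ and the exit side $(1,\infty)$. The
geodesic from $u=-e^{s-z}$ to $w=e^{s+z}$ enters $T$ at $ie^s$, at an angle
whose sine is $1/\cosh z$. If $w>1$, its chord satisfies
$e^{2L}=(1-u)w/((w-1)|u|)$. Hence it cuts a chord of length $L$ with this flag
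exactly when
\begin{equation}\label{entry}
e^s=\coth L\,\cosh z-\sinh z.
\end{equation}
Let $\Phi(s,z,\tau)$ be its tangent vector at time $\tau$ after entry. The map
$\Phi$ is a diffeomorphism from $\R^3$ onto an open subset of $T^1\HH$, with
Jacobian $1/\cosh^2z$. Translation in $s$ corresponds to an isometry of $\HH$.
For $|\tau|\le2$ the derivative of $\Phi$ is bounded, and so its inverse is
$O(e^{2|z|})$.

\section{All laminations and all scales at once}\label{s:br}

Let $\mathcal F$ be the family of functions $f=N_1(\lambda,I)$ on $X$, for
$(\lambda,I)\in\mathcal P$. Then $N_n(\lambda,I)=S_nf$ and $\E f=M(I)$.

\begin{prop}\label{brackets}
There is $B=B(S)$ such that $0\le f\le B$ for all $f\in\mathcal F$. For each
$\delta\in(0,\frac12]$ there is a collection of at most $\delta^{-C}$ pairs of
functions $f^-,f^+:X\to[0,B]$ with
\[
\|f^\pm\|\le\delta^{-C},\qquad\E(f^+-f^-)\le\delta,
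\]
such that each $f\in\mathcal F$ satisfies $f^-\le f\le f^+$ everywhere for one
of these pairs.
\end{prop}

We call these pairs \emph{$\delta$-brackets}. To handle nearly tangential
crossings we use a form of the sparseness of simple geodesics, a phenomenon
found by Birman and Series \cite{BiS}. Let $\Sigma\subset X$ be the set of
vectors whose complete geodesic has no transverse self-intersection. It is a
closed, invariant, proper subset, and it contains the tangent vectors to every
lamination.

\begin{lem}\label{sparse}
For all $\eta>0$ we have $\PP(\dist(v,\Sigma)\le\eta)\le C\eta^c$.
\end{lem}

\begin{proof}
Fix an open ball $O$ at positive distance from $\Sigma$. If
$\dist(v,\Sigma)\le\eta$, then $g_tv\notin O$ for $0\le t\le\log(1/\eta)-C$.

The horocycle flow on the compact space $X$ is minimal \cite{He}. So there are
$R>0$ and an integer $k\ge2$ with the following property: if an unstable
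horocyclic arc of length $R$ is cut into $k$ equal pieces, then one piece lies
in $O$. The map $g_{\log k}$ sends each piece onto an unstable arc of length
$R$. By induction, on any arc of length $R$ the points that avoid $O$ at the
times $j\log k$, $0\le j<n$, have relative measure at most $(1-1/k)^n$. Since
the horocycle flow preserves $\PP$, averaging over arcs proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{brackets}]
\emph{Step 1: renormalization.}
Let $I$ have endpoints $0<a\le b\le\infty$. Put $\alpha=\coth a/\coth b$ and
$\beta=\tanh b$. Since $\tanh x\le x$,
\[
0\le\log\alpha=\int_a^b\frac{dx}{\sinh x\cosh x}\le\frac{\pi^2}6M(I)<2.
\]
Translate the coordinate $s$ in \eqref{entry} by $\log\coth b$. This is done by
an isometry, so for a lift $\tilde v$ of $v$ we obtain
\begin{equation}\label{series}
f(v)=\sum_{j=1}^{12|\chi|}\sum_{\omega\in\Gamma}
\mathbf 1_{\mathcal E}(A_j^{-1}\omega\tilde v).
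\end{equation}
Here the $A_j$ are isometries of $\HH$, and $\mathcal E$ is the image under
$\Phi$ of the region
\begin{equation}\label{region}
\log(\cosh z-\beta\sinh z)\le s\le\log(\alpha\cosh z-\beta\sinh z),
\qquad-1<\tau\le0.
\end{equation}
The inequalities for $s$ are strict at open ends of $I$, which will not matter.

The sum \eqref{series} is unchanged when $A_j$ is multiplied on the left by an
element of $\Gamma$. So we may take all the $A_j$ in a fixed compact set $K$ of
isometries. We have thus assigned to every $f\in\mathcal F$ a parameter
$(\alpha,\beta,(A_j))$ in the compact finite-dimensional set
\[
\Pi=[1,e^2]\times[0,1]\times K^{12|\chi|}.
\]

\emph{Step 2: boundedness.}
If $\beta\ge\frac12$, then $\tanh a=\beta/\alpha\ge e^{-2}/2$. Chords are
disjoint, so $f\le1+1/a\le C$.

If $\beta<\frac12$, then $|s-\log\cosh z|\le3$ on \eqref{region}. By (a), the
values of $|z|$ for the chords starting in $[0,1)$ differ by at most $1$. Hence
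all nonzero terms of \eqref{series} have $s=s_0+O(1)$ for a single number $s_0$.
For each such term, the point $\omega^{-1}A_j(ie^{s_0})$ is within bounded
distance of the base point of $\tilde v$. A ball of fixed radius contains a
uniformly bounded number of points of any $\Gamma$-orbit. Again $f\le C$.

\emph{Step 3: stability.}
Let $\rho$ be small, and put $Z=\kappa\log(1/\rho)$ for a small constant
$\kappa>0$. Partition $\Pi$ into at most $\rho^{-C}$ cells of diameter at most
$\rho$. Let $\mathcal F'$ be the set of functions whose parameters lie in a given
cell, and fix $f_0\in\mathcal F'$. Denote its isometries by $A_{0,j}$ and its
region by $\mathcal E_0$. Call $v$ \emph{stable} if $f(v')=f_0(v)$ for all
$f\in\mathcal F'$ and all $v'$ with $\dist(v,v')\le\rho$. We claim that the
points that are not stable lie in a set of measure $O(\rho^c)$.

By Lemma~\ref{sparse} we may discard the points with
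$\dist(v,\Sigma)\le Ce^{-Z}+\rho$. For the remaining $v$, every nonzero term of
$f(v')$ or $f_0(v)$ has $|z|\le Z$, since the crossing angle is $O(e^{-|z|})$.
By \eqref{region} such a term also has $|s|\le Z+2$.

Suppose $f(v')\ne f_0(v)$, and choose lifts at distance at most $\rho$. For some
$j$ and $\omega$, exactly one of the statements
\[
A_j^{-1}\omega\tilde v'\in\mathcal E,\qquad
A_{0,j}^{-1}\omega\tilde v\in\mathcal E_0
\]
is true. One of these two vectors lies in $\Phi([-Z-2,Z+2]^2\times[-1,0])$, and
hence within distance $O(Z)$ of a fixed base vector. The two vectors are
therefore within $e^{CZ}\rho$ of each other. If $\kappa$ is small, the bound on
the derivative of $\Phi^{-1}$ shows that both have $\Phi$-coordinates, and that
these differ by at most $e^{CZ}\rho<1$.

For $|z|\le Z+1$, the two logarithms in \eqref{region} have derivatives
$O(e^{CZ})$ with respect to $z$, $\alpha$ and $\beta$. So the coordinates of
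$A_{0,j}^{-1}\omega\tilde v$ are within $e^{CZ}\rho$ of equality in one of the
four inequalities that define $\mathcal E_0$. They also lie in a box of side
$O(Z)$. The set of such vectors has volume $O(e^{CZ}\rho)$, and projection to
$X$ does not increase volume. Taking $\kappa$ small proves the claim.

\emph{Step 4: the brackets.}
Define
\[
f^+(v)=\sup_{f\in\mathcal F',\,v'\in X}\Bigl(f(v')-\frac B\rho\dist(v,v')\Bigr),
\qquad
f^-(v)=\inf_{f\in\mathcal F',\,v'\in X}\Bigl(f(v')+\frac B\rho\dist(v,v')\Bigr).
\]
These functions are $B/\rho$-Lipschitz, take values in $[0,B]$, enclose every
member of $\mathcal F'$, and agree at stable points. It remains to take $\rho$
to be a large fixed power of $\delta$.
\end{proof}

\paragraph{The role of $\varepsilon$ in Theorem~\ref{C}.}
Fix $\lambda$ and an integer $t\ge2$. There are infinitely many disjoint
intervals of $M$-measure $1/t$, accumulating at $0$. Two of them, $I$ and $I'$,
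give functions in the same $t^{-2}$-bracket. Then
$\PP(N_t(I)\ne N_t(I'))\le1/t$. So the conclusion of Theorem~\ref{C} fails
without a lower bound on the lengths.

\section{Approximate independence}

We use exponential mixing of the geodesic flow \cite{Ra}: for Lipschitz
functions $F,H$ and $r\ge0$,
\begin{equation}\label{mix}
|\Cov(F,H\circ g_r)|\le Ce^{-cr}\|F\|\,\|H\|,
\end{equation}
where $\Cov(F,H)=\E(FH)-\E F\,\E H$. The consequences in this section are of a
standard kind. We prove them because we need the dependence on the norms.

Write $X=\Gamma\backslash\mathrm{PSL}_2(\R)$ and $g_tv=v\mathbf a_t$, where
$\mathbf a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. Let $\mathbf n_y$ and
$\bar{\mathbf n}_y$ be the upper and lower unipotent matrices. Let $\|F\|_-$ be
the sum of $\sup|F|$ and the Lipschitz constants of $F$ along the orbits of
$\mathbf a$ and $\bar{\mathbf n}$. Define $\|F\|_+$ in the same way with
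$\mathbf a$ and $\mathbf n$. For $t\ge0$ we have
$\|\varphi\circ g_{-t}\|_-\le C\|\varphi\|$ and
$\|\varphi\circ g_t\|_+\le C\|\varphi\|$.

\begin{lem}\label{decouple}
For continuous $F,H$ and $r\ge0$,
\[
|\Cov(F,H\circ g_r)|\le Ce^{-cr}\|F\|_-\|H\|_+.
\]
\end{lem}

\begin{proof}
Assume that both norms are $1$. Let $\psi_\rho$ be a fixed smooth probability
density on $\R^3$, rescaled to have support in $[-\rho,\rho]^3$, where
$\rho\le1$. Put
\[
F_\rho(v)=\int F(v\mathbf n_{y_1}\mathbf a_{y_2}\bar{\mathbf n}_{y_3})
\psi_\rho(y)\,dy,\qquad
H_\rho(v)=\int H(v\bar{\mathbf n}_{y_1}\mathbf a_{y_2}\mathbf n_{y_3})
\psi_\rho(y)\,dy.
\]
These are convolutions with smooth kernels on the group. They have the same
means as $F$ and $H$, and $\|F_\rho\|,\|H_\rho\|\le C/\rho$. Deleting the factors
that involve $y_2$ and $y_3$ changes each of them by $O(\rho)$.

For $|y|\le\rho$, invariance of $\PP$ gives
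\begin{align*}
\E[F(v\mathbf n_y)H(v\mathbf a_r)]
&=\E[F(v)H(v\mathbf a_r\mathbf n_{-ye^{-r}})]
=\E[F\cdot H\circ g_r]+O(\rho),\\
\E[F_\rho(v)H(v\mathbf a_r\bar{\mathbf n}_y)]
&=\E[F_\rho(v\bar{\mathbf n}_{-ye^{-r}})H(v\mathbf a_r)]
=\E[F_\rho\cdot H\circ g_r]+O(e^{-r}).
\end{align*}
Hence $\Cov(F,H\circ g_r)=\Cov(F_\rho,H_\rho\circ g_r)+O(\rho+e^{-r})$. Apply
\eqref{mix} and take $\rho=e^{-cr/3}$.
\end{proof}

\begin{lem}\label{indep}
Let $\varphi$ be real with $\|\varphi\|\le\Lambda$, where $\Lambda\ge1$. For
positive integers $h,r,n$ put $Y_k=(S_h\varphi)\circ g_{k(h+r)}$, $0\le k<n$.
Let the $Y_k^*$ be independent copies of $Y_0$. If $\Psi:\R^n\to\mathbb C$ is
bounded by $1$ and is $1$-Lipschitz in each variable, then
\[
|\E\Psi(Y)-\E\Psi(Y^*)|\le C(nh\Lambda)^3e^{-cr}.
\]
\end{lem}

\begin{proof}
Replace $Y_k$ by $Y_k^*$ one at a time, starting with the last, and condition on
the variables already replaced. Interpolate $\Psi$ linearly in the $k$th
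variable, on a grid of mesh $\eta\le1$. This costs $O(\eta)$ and yields a sum of
$O(h\Lambda/\eta)$ products
$\Psi(Y_0,\dots,Y_{k-1},j\eta,\dots)\,\psi_j(Y_k)$, where the $\psi_j$ are tent
functions. After a shift of time, Lemma~\ref{decouple} bounds the covariance of
the two factors by $C(nh\Lambda)(h\Lambda/\eta)e^{-cr}$. Sum over $j$ and $k$,
and take $\eta=e^{-cr/3}$.
\end{proof}

\begin{lem}\label{bern}
Fix $A\ge1$. Let $n\ge3$, and let $\varphi$ be real with $|\varphi|\le B$,
$\E|\varphi|\le\delta$ and $\|\varphi\|\le\Lambda\le n^A$. Put
$V=\delta\log(2+\Lambda^2/\delta)$. Then for $y\ge1$,
\[
\PP\Bigl(\max_{k\le n}|S_k\varphi-k\E\varphi|>
C_A\bigl(\sqrt{nVy}+y\log n\bigr)\Bigr)\le4e^{-y}+C_An^{-A}.
\]
\end{lem}

\begin{proof}
We have $|\Cov(\varphi,\varphi\circ g_j)|\le C\min(\delta,\Lambda^2e^{-cj})$,
and so $\Var S_h\varphi\le ChV$ for every $h$. Cut the sum into blocks of length
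$h=\lceil C'\log n\rceil$, with $C'$ large in terms of $A$. An incomplete block
contributes $O(h)$. Treat the even and the odd blocks separately.

For independent copies of the centered blocks, Bernstein's maximal inequality
says that the largest absolute partial sum exceeds $b=C(\sqrt{nVy}+hy)$ with
probability at most $2e^{-y}$. To return to the actual blocks, apply
Lemma~\ref{indep} with $r=h$ to the function
$\min\{1,(\text{largest absolute centered partial sum}-b)^+\}$. This raises the
threshold by $1$ and adds at most $C_An^{-A}$ to the probability.
\end{proof}

\section{Proofs of Theorems~\ref{A} and~\ref{B}}

\begin{proof}[Proof of Theorem~\ref{B}, except for the formula for $\sigma_S$]
In this proof the constants may depend on $I$. The function $f=N_1(\lambda,I)$
is a finite sum of members of $\mathcal F$. So it is bounded, and it can be
approximated within $O(\delta)$ in $L^1$ by uniformly bounded functions of norm
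$O(\delta^{-C})$. Taking $\delta=e^{-c'j}$ with $c'$ small and using
\eqref{mix}, we see that $\Cov(f,f\circ g_j)$ decays exponentially. Hence
$\Var N_n=n\sigma^2+O(1)$ for some $\sigma\ge0$. Also
$N_t-N_{\lfloor t\rfloor}$ is bounded.

We use the following special case of \cite[Theorem 1.2]{Go}. A bounded centered
stationary sequence $(Y_j)$ satisfies the almost sure invariance principle, with
any error exponent greater than $1/4$, provided that
\[
\Bigl|\Cov\Bigl(\exp\Bigl(i\sum_{0\le j<n}\theta_jY_j\Bigr),\
\exp\Bigl(i\sum_{n+r\le j<n+r+n'}\theta_jY_j\Bigr)\Bigr)\Bigr|
\le C(n+n')^2e^{-cr}
\]
for all $n,n',r\ge1$ and all $|\theta_j|\le1$. (This condition implies
hypothesis (H) of that paper.) Take $Y_j=f\circ g_j-M(I)$. The approximation
above and Lemma~\ref{decouple} bound the covariance by
\[
C(n+n')\delta+C(n+n')^2\delta^{-C}e^{-cr}.
\]
The choice $\delta=e^{-c'r}$ verifies the condition.

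It remains to show that $\sigma>0$. If $\sigma=0$, then $N_t-tM(I)$ is bounded
in $L^2$. Put $\tau=1/(2M(I))$. The function $N_\tau-\frac12$ then has
$L^2$-bounded Birkhoff sums under $g_\tau$. It therefore equals
$H-H\circ g_\tau$ for a real $H\in L^2$: take a weak limit point of the Ces\`aro
means of these sums. Since $N_\tau$ is an integer,
$e^{2\pi iH}\circ g_\tau=-e^{2\pi iH}$. This contradicts mixing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
Let $n=2^J$. Apply Lemma~\ref{bern} to each of the at most $2n^C$ functions
$\varphi$ that occur in the $1/n$-brackets. Take $\delta=\E\varphi+1/n$ and
$y=A\log n$, where $A$ is a large constant. The total failure probability is
$O(1/n)$. By Borel--Cantelli, almost surely there is no failure for large $J$.

If $\varphi$ belongs to the bracket of $f=N_1(\lambda,I)$, then
$|\E\varphi-M(I)|\le1/n$ and $V\le C(M(I)+1/n)\log n$. For $n/2\le t\le n$ the
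assertion now follows from
$S_{\lfloor t\rfloor}f^-\le N_t(\lambda,I)\le S_{\lceil t\rceil}f^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i) and of the formula for $\sigma_S$]
Write $\bar\varphi=\varphi-\E\varphi$. For each $f\in\mathcal F$ and $i\ge1$,
choose a $2^{-i}$-bracket $(f_i^-,f_i^+)$ of $f$. For $i\ge2$, call the functions
$f_i^+-f_{i-1}^+$ and $f_i^+-f_i^-$ the \emph{links of level $i$}. As $f$ varies
there are at most $2^{Ci}$ of them. Each is bounded by $B$, has $L^1$ norm at
most $2^{2-i}$, and has Lipschitz norm at most $2^{Ci}$.

Let $n=2^J$. Apply Lemma~\ref{bern} to all links of levels $i\le J$, with
$V\le Ci2^{-i}$ and $y=C_1i+2\log J$. If $C_1$ and $A$ are large, the total
failure probability is $O(J^{-2})$. So almost surely, for all large $J$, every
link $\varphi$ of level $i\le J$ satisfies
\[
\max_{k\le n}|S_k\bar\varphi|\le C\sqrt{n\,i2^{-i}(i+\log J)}+CJ^2.
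\]
Now fix $i_0$. Write $f_J^+-f_{i_0}^+$ as a sum of links, and use
$0\le f_J^+-f\le f_J^+-f_J^-$ together with $n\E(f_J^+-f_J^-)\le1$. This gives
\begin{equation}\label{chain}
\sup_{f\in\mathcal F}\ \max_{k\le n}\bigl|S_k\bar f-S_k\overline{f_{i_0}^+}\bigr|
\le C2^{-i_0/4}\sqrt{n\log J}+CJ^3.
\end{equation}

There are only finitely many possibilities for $f_{i_0}^+$. Choose one
representative $f\in\mathcal F$ for each. By Theorem~\ref{B}, each
representative obeys the law of the iterated logarithm with its own constant
$\sigma(\lambda,I)$; this is trivial when $M(I)=0$. Apply \eqref{chain} both to
an arbitrary $f$ and to its representative. It follows that the upper limit in
(i) is almost surely at most
\[
\max_{\text{representatives}}\sigma(\lambda,I)+C2^{-i_0/4}.
\]
So it is finite, and letting $i_0\to\infty$ shows that it is at most
$\sup_{\mathcal P}\sigma$. For the reverse inequality, apply the law of the
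iterated logarithm to a sequence of pairs along which $\sigma$ tends to its
supremum. This supremum is positive by Theorem~\ref{B}.
\end{proof}

\section{Rare lengths do not cluster}

A geodesic with a long chord stays close to the lamination for a long time, and
the leaves of the lamination may be very recurrent. The next estimate shows that
this does not produce clusters, whatever the lamination is.

\begin{prop}\label{nocluster}
Fix $\varepsilon>0$, $\vartheta\in(0,1)$ and $D\ge1$. There is a constant $C'$
with the following property. For every maximal lamination $\lambda$, every union
$U$ of at most $D$ disjoint intervals in $[\varepsilon,\infty)$, and every
$R\ge1$,
\[
\E\bigl(N_R(\lambda,U)-1\bigr)^+\le
RM(U)\bigl(2\vartheta+C'R\,M(U)^{\vartheta/8}\bigr).
\]
\end{prop}

\begin{proof}
The implied constants in this proof may depend on $\varepsilon$, $\vartheta$ and
$D$, but not on $\lambda$, $U$ or $R$.

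\emph{Step 1: good chords.}
Consider a chord whose length $L$ lies in one of the intervals $I$ of $U$, and
let $a=\inf I$. Call the chord \emph{good} if
\[
L\le a+1/\vartheta\qquad\text{and}\qquad|\xi|\le(1-\vartheta)L.
\]
The logarithmic derivative of $x/\sinh^2x$ is at most $-1$. Hence the part of
$I$ beyond $a+1/\vartheta$ has $M$-measure at most
$e^{-1/\vartheta}M(I)\le\vartheta M(I)$. By \eqref{intensity}, the expected
number of chords counted by $N_R(U)$ that are not good is at most
$2\vartheta RM(U)$.

A good chord with data $(m,L,p)$, in a triangle with center $c_T$, satisfies
\begin{equation}\label{good}
|p|\le(1-\vartheta)L+O(1),\qquad\dist(\gamma(m+p),c_T)=O(1).
\end{equation}
The first bound follows from \eqref{p}, which gives
$e^{|p|}\le e^{|\xi|}/(1-e^{-\vartheta\varepsilon})$. For the second, note that
$\gamma(m+p)$ is the projection of the vertex $1$ to $\gamma$. The endpoints
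$(u,w)$ lie in
$[0,e^{-\vartheta\varepsilon}]\times[e^{\vartheta\varepsilon},\infty]$, which is
a compact set of geodesics, none of them ending at $1$.

A \emph{companion} of a good chord is another good chord of the same geodesic
that is at least as long and starts at most $R$ earlier or later. Among the good
chords starting in $[0,R)$, all but at most one have a companion.

Fix a flag and a length $L\ge\varepsilon$, and normalize so that
$T=(0,1,\infty)$ and $\ee=(0,\infty)$. For $\xi\in\R$ let $\gamma_\xi$ be the
geodesic from $e^{\xi-L}$ to $e^{\xi+L}$, parametrized to be closest to $\ee$ at
time $0$. Changing $\xi$ translates $\gamma_\xi$ along $\ee$. Fix also an
interval $I$ of $U$, which need not contain $L$, and put $a=\inf I$ and
$\mu=\min(|I|,1)$. By \eqref{intensity} it suffices to prove that
\begin{equation}\label{goal}
\Leb\{\xi:\text{the chord in $T$ is good and has a companion with length in $I$}\}
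\lesssim LR\,M(I)^{\vartheta/8}.
\end{equation}

Let $T'\ne T$ be a complementary triangle of the lifted lamination, with center
$c'$, and let $\ee'$ be a side of $T'$. Let $\Xi=\Xi(T',\ee')$ be the set of
those $\xi$ in \eqref{goal} for which such a companion lies in $T'$ and has
uncrossed side $\ee'$. Put
\[
\ell=1/\cosh\dist(c',\ee)\le1.
\]
A translation along $\ee$ by at most $\ell$ moves $c'$ by at most $1$. We will
show that $\Xi$ fills only a small part of its own $\ell$-neighborhood.

\emph{Step 2: separation.}
Fix $\xi_0\in\Xi$ and write $\gamma=\gamma_{\xi_0}$. Let $(0,L,p)$ and
$(m',L',p')$ be the data of its chords in $T$ and $T'$. Then $L\le L'$ and
$L'=a+O(1)$.

Suppose that $T'$ lies beyond the exit side of $T$. Then its vertices on the
same side of $\gamma$ as $\ee$ have time at least $L$, and its vertices on the
other side have time at least $p$. If instead $T'$ lies before the entry side,
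these times are at most $-L$ and at most $p$, respectively. Consequently
\begin{equation}\label{sep}
|m'|\ge
\begin{cases}
L'+L&\text{if $\ee$ and $\ee'$ are on the same side of $\gamma$},\\
L'-|p|&\text{otherwise}.
\end{cases}
\end{equation}
In both cases \eqref{good} gives $|m'|\ge\vartheta L'-O(1)$. By \eqref{good} for
$T'$ and fact (b) of Section~\ref{s:co},
\begin{equation}\label{ell}
\ell^{-1}\lesssim1+\frac{\cosh(m'+p')}{\sinh L}
\lesssim e^{|m'|+(1-\vartheta)L'-L}.
\end{equation}
The term $1$ is absorbed because the last exponent is at least
$L'-L-O(1)\ge-O(1)$.

\emph{Step 3: transversality.}
We work in the hyperboloid model. Let $o=\gamma(0)$ and
$\mathbf t=\gamma'(0)$, and let $\nu$ be the unit normal to $\gamma$ that points
toward $\ee$. Let $d$ and $d'$ be the distances from $\gamma$ to $\ee$ and
$\ee'$. The point of $\ee$ nearest to $o$ is $o_1=\cosh d\;o+\sinh d\;\nu$.

Translation by $s$ along $\ee$ fixes the vector $\cosh d\;\nu+\sinh d\;o$ and
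sends $o_1$ to $\cosh s\;o_1+\sinh s\;\mathbf t$. Hence $\gamma_{\xi_0+s}$ has
unit normal
\[
\nu(s)=\nu-\sinh d\,\bigl((\cosh s-1)\,o_1+\sinh s\;\mathbf t\bigr).
\]
A unit normal to $\ee'$ is
\[
\nu'=\pm\cosh d'\;\nu+\sinh d'\,(\cosh m'\;o+\sinh m'\;\mathbf t),
\]
with the upper sign when $\ee$ and $\ee'$ are on the same side of $\gamma$.
Therefore
\[
P(s):=\langle\nu(s),\nu'\rangle=P(0)+P_1\sinh s+P_2(\cosh s-1),
\]
where
\[
P_1=-\frac{\sinh m'}{\sinh L\,\sinh L'},\qquad
P_2=\sinh d\,\bigl(\cosh d\,\sinh d'\,\cosh m'\mp\sinh d\,\cosh d'\bigr).
\]
We claim that
\begin{equation}\label{Delta}
\Delta:=\ell|P_1|+\ell^2|P_2|\gtrsim e^{-(2-\vartheta)a}.
\end{equation}
If $|m'|\ge\varepsilon$, then $|P_1|\gtrsim e^{|m'|-L-L'}$, and \eqref{ell}
gives $\ell|P_1|\gtrsim e^{-(2-\vartheta)L'}$.

If $|m'|<\varepsilon$, then Step 2 gives $L\le L'=O(1)$ and $\ell\gtrsim1$. By
\eqref{sep}, the sides $\ee$ and $\ee'$ are then on opposite sides of $\gamma$.
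So the lower sign applies, and $P_2\ge\sinh^2d=1/\sinh^2L\gtrsim1$. This proves
\eqref{Delta}.

\emph{Step 4: $\Xi$ has small density.}
If $\xi_0+s\in\Xi$, then $|P(s)|=\cosh\dist(\gamma_{\xi_0+s},\ee')$. By (b), this
is the hyperbolic cotangent of a number in $I\cap[a,a+1/\vartheta]$. So $P(s)$
lies in one of two fixed intervals of length $\delta\lesssim e^{-2a}\mu$.

Let $b$ be a point of one of these intervals, and put $P_0=P(0)-b$. For
$|s|\le\ell$ substitute $e^s=1+\ell y$, so that $|y|\le2$ and
$ds\asymp\ell\,dy$. Then
\[
e^s(P(s)-b)=P_0+\ell(P_0+P_1)\,y+\tfrac12\ell^2(P_1+P_2)\,y^2=:Q(y).
\]
The largest coefficient of $Q$ has modulus at least $\Delta/6$. Factoring $Q$
over $\mathbb C$ shows that $|Q(y)|\gtrsim\Delta\prod_j|y-y_j|$ on $[-2,2]$,
where the product is over the roots with $|y_j|\le4$. There are at most two such
roots. So the set $\{|y|\le2:|Q(y)|\le3\delta\}$ has measure
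$O(\sqrt{\delta/\Delta})$. With \eqref{Delta} we get
\[
\Leb\bigl(\Xi\cap[\xi_0-\ell,\xi_0+\ell]\bigr)\lesssim
\ell\,(e^{-\vartheta a}\mu)^{1/2}.
\]
Let $\Xi^+$ be the $\ell$-neighborhood of $\Xi$. Summing over a maximal
$\ell$-separated set of points $\xi_0\in\Xi$ gives
\begin{equation}\label{density}
\Leb\Xi\lesssim(e^{-\vartheta a}\mu)^{1/2}\Leb\Xi^+.
\end{equation}

\emph{Step 5: summation over triangles.}
For $\xi_0\in\Xi$ the two chords start within time $R$ of each other. By
\eqref{chord} and \eqref{good}, this gives $|m'+p'|\le R+2a+O(1)$.

Now let $\xi\in\Xi^+$. Then $|\xi|\le L+1$. By \eqref{good} and the choice of
$\ell$, the center $c'$ is within bounded distance of the segment
$\{\gamma_\xi(\tau):|\tau|\le R+2a\}$. The inscribed disks of the complementary
triangles are disjoint and have a fixed radius. So for a given $\xi$ there are
only $O(R+a)$ possible pairs $(T',\ee')$. Hence
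\[
\sum_{T',\ee'}\Leb\Xi^+(T',\ee')\lesssim L(R+a).
\]
By \eqref{density}, the left side of \eqref{goal} is therefore
\[
\lesssim L(R+a)(e^{-\vartheta a}\mu)^{1/2}
\lesssim LR\,(e^{-2a}\mu)^{\vartheta/8}
\lesssim LR\,M(I)^{\vartheta/8}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{C} and~\ref{D}}

Let $t$ be large and put $r=\lceil\log^2t\rceil$. Let $h$ be an integer with
$r\le h\le\sqrt t$, and put $n=\lfloor t/(h+r)\rfloor$. Inside $[0,t)$ take $n$
blocks of length $h$, separated by gaps of length $r$.

Let $I_1,\dots,I_D$ be intervals, not necessarily disjoint, with
$M(I_k)=O(1/t)$, and let $U$ be their union. The expected number of chords with
length in $U$ that start in $[0,t)$ but outside the blocks is $O(r/h+h/t)$.
Replacing each $N_1(I_k)$ by the upper function of its $t^{-3}$-bracket changes
the block counts by a total of $O(t^{-2})$ in $L^1$. For these Lipschitz
functions, the error in Lemma~\ref{indep} is smaller than any negative power of
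$t$.

Apply that lemma with $\Psi(y)=\exp(i\sum y_j)$ and with
$\Psi(y)=\prod(1-|y_j|)^+$. Uniformly in $\lambda$ and in the intervals, and for
fixed real $\theta_k$, we obtain
\begin{align}
\E\,e^{i\sum_k\theta_kN_t(I_k)}
&=\bigl(\E\,e^{i\sum_k\theta_kN_h(I_k)}\bigr)^n+O(r/h+h/t),\label{char}\\
\PP(N_t(U)=0)&=\PP(N_h(U)=0)^n+O(r/h+h/t).\label{void}
\end{align}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $I_k=I_{t,k}$ and $h=r^2$, so that $nh/t\to1$. For every $\vartheta$,
Proposition~\ref{nocluster} gives
$n\E(N_h(U)-1)^+\le tM(U)(2\vartheta+o(1))$. Hence $\E(N_h(U)-1)^+=o(1/n)$.

The identity
\[
e^{i\sum_k\theta_kN_h(I_k)}=1+\sum_k(e^{i\theta_k}-1)N_h(I_k)
\]
is exact when $N_h(U)\le1$. In general its error is at most $6(N_h(U)-1)^+$.
Taking expectations,
\[
\E\,e^{i\sum_k\theta_kN_h(I_k)}
=1+\frac1n\sum_k\mu_k(e^{i\theta_k}-1)+o(1/n).
\]
By \eqref{char}, the joint characteristic function of the $N_t(I_k)$ tends to
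$\exp\sum_k\mu_k(e^{i\theta_k}-1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(i)]
By \eqref{tail}, $M((a,\infty))\sim\frac{12}{\pi^2}ae^{-2a}$ as $a\to\infty$.
Define $a_t$ by $2a_t=\log t+\log\log t+\log(6/\pi^2)+y$. Then
$tM((a_t,\infty))\to e^{-y}$. The event $L_t^{(k)}\le a_t$ is the event
$N_t((a_t,\infty))<k$, so Theorem~\ref{C} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(ii)]
Put $\mu=M(J)$. Identify $J$ with $[0,\mu]$ by the increasing map that carries
$M$ to Lebesgue measure. Fix $y>0$, let $I_s=[s,s+y/t]$, and define
\[
G_t(y)=\int_0^{\mu-y/t}\mathbf 1\{N_t(I_s)=0\}\,ds.
\]
By Theorem~\ref{C} and dominated convergence, $\E G_t(y)\to\mu e^{-y}$.

To bound the variance, take $h=\lfloor\sqrt t\rfloor$. Let
$q_s=\PP(N_h(I_s)\ge1)\le hy/t$, and let $q_{ss'}$ be the probability that
$N_h(I_s)$ and $N_h(I_{s'})$ are both positive. Apply \eqref{void} to $I_s$, to
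$I_{s'}$ and to their union. The covariance of the two indicators is then
\[
(1-q_s-q_{s'}+q_{ss'})^n-(1-q_s)^n(1-q_{s'})^n+O(t^{-1/3})
=O\bigl(nq_{ss'}+nq_sq_{s'}+t^{-1/3}\bigr).
\]
Since $N_h(J)=O(h)$ by Proposition~\ref{brackets},
\[
\iint q_{ss'}\,ds\,ds'\le\E\Bigl(\int N_h(I_s)\,ds\Bigr)^2
\le\frac{y^2}{t^2}\,\E\bigl[N_h(J)^2\bigr]=O(h^2/t^2).
\]
Hence $\Var G_t(y)=O(t^{-1/3})$. By Chebyshev's inequality and Borel--Cantelli,
almost surely $G_t(y)\to\mu e^{-y}$ along $t=k^6$, for all rational $y>0$.

The $N$ lengths cut $[0,\mu]$ into $N+1$ pieces. Let $\Delta_0,\dots,\Delta_N$
be their sizes multiplied by $t$. Then
\[
G_t(y)=\frac1t\sum_i(\Delta_i-y)^+.
\]
This function of $y$ is convex, with right derivative
$-t^{-1}\#\{i:\Delta_i>y\}$. When convex functions converge on a dense set to a
differentiable function, their one-sided derivatives converge as well. So, along
$t=k^6$,
\[
t^{-1}\#\{i:\Delta_i>y\}\to\mu e^{-y}\qquad\text{for all }y>0.
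\]

Between the times $k^6$ and $(k+1)^6$ only $O(k^5)=o(t)$ lengths are added. Each
of them changes the number of pieces larger than a given size by at most one.
Since $t/k^6\to1$ and the limit is continuous in $y$, the convergence holds as
$t\to\infty$ through all real values. Finally, $N/t\to\mu$ by Theorem~\ref{A},
and the two end pieces are negligible.
\end{proof}

\end{document}
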